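\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The critical power in $L^2$ for the Schr\"odinger equation\\ with white noise dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We consider the Schr\"odinger equation with white noise dispersion and nonlinearity $|X|^{2\sigma}X$. It is globally well-posed in $L^2(\R^d)$ for $\sigma\le 2/d$, and this has been conjectured to persist for all $\sigma<4/d$. We show that the conjecture is false on the line, where the threshold for generic well-posedness is $\sigma=5/2$. For $2<\sigma\le5/2$, generic $L^2$ data have a unique global solution, which depends continuously on them. For $5/2<\sigma<4$, well-posedness fails in every ball of $L^2(\R)$, even locally in time. We also construct global martingale solutions for all $L^2$ data in a mass-supercritical range of powers, which is the whole conjectured range when $4\le d\le8$.

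\section{Introduction of the problem}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)=i\Delta X(t)\circ d\beta(t)+i\lambda F(X(t))\,dt\quad\text{in }(0,\infty)\times\R^d,\\
X(0)=x\quad\text{in }\R^d.
\end{array}\right.
\end{equation}
Here $F(z)=|z|^{2\sigma}z$, $\sigma>0$, $\lambda\in\R\setminus\{0\}$, and $\circ$ is the Stratonovich product. The process $\beta$ is a real Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. The initial datum $x$ belongs to $L^2(\R^d)$.

The model comes from fibre optics. A pulse in a fibre with varying dispersion obeys
$$\partial_tX=iv(t)\Delta X+i\lambda F(X),$$
and (\ref{eq}) is the diffusion limit obtained when $v$ is random, centred and rapidly oscillating (see \cite{marty,dBD}).

De Bouard and Debussche \cite{dBD} proved global well-posedness in $L^2(\R^d)$ for $\sigma<2/d$. Debussche and Tsutsumi \cite{DT} reached $\sigma=2$ for $d=1$, where the deterministic focusing equation has solutions that blow up. Pathwise versions, still for $\sigma\le2/d$, are in \cite{CG,DR,robert}. Now, the scaling $X\mapsto N^{2/\sigma}X(N^4t,N\xi)$ preserves (\ref{eq}) in law, and it preserves the $L^2$ norm when $\sigma=4/d$. On this ground, and on the basis of simulations on the line, Belaouar, de Bouard and Debussche \cite{BdBD} conjectured that the noise moves the critical power to $4/d$; see \cite{CD} for further numerics. In the form recorded in \cite{stewart} and in the preprint version of \cite{DR}, the conjecture states that global well-posedness in $L^2$ holds for all $\sigma<4/d$. That preprint announced a proof based on Strichartz estimates beyond the deterministic range, but Robert \cite{robert} showed that the range cannot be enlarged. On the circle, Stewart \cite{stewart} showed that the quintic flow map is not $C^5$ in $L^2$. These results rule out methods of proof. To our knowledge, neither existence nor non-existence for general $L^2(\R^d)$ data was known for any $\sigma>2/d$.

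We disprove this conjecture and locate the threshold on the line (Theorem \ref{main}). For $2<\sigma\le5/2$, the problem is globally well-posed on a dense $G_\delta$ subset of $L^2(\R)$. For $5/2<\sigma<4$, it can be well-posed only on a meagre set. If $5/2<\sigma<7/2$, then for generic data there is no local solution at all in the usual class $L^{2\sigma+2}_{t,\xi}$. On the other hand, we obtain global martingale solutions for every $x\in L^2(\R^d)$ in a mass-supercritical range in each dimension (Theorem \ref{weak}). This range contains the cubic equation on $\R^3$, and it is $2/d<\sigma<4/d$ if $4\le d\le8$. Two questions are not decided here: uniqueness for the non-generic data, and the other reading of the conjecture, namely that smooth solutions do not blow up for any $\sigma<4/d$.

Our starting point is the approach of R\"ockner and Munteanu \cite{RM} to the total variation flow with gradient noise, which develops \cite{BCF,BR}. When the noise operator $B$ is skew-adjoint and its group commutes with the Laplacian, the substitution $Y=e^{-\beta B}X$ gives a random equation, and the $L^2$ and $H^1$ balances hold pathwise. Here $B=i\Delta$, for which the substitution is also used in \cite{CG,robert}. In contrast with \cite{RM}, our drift is not monotone, so the balances alone give little. We therefore integrate functionals of $Y$ along the whole orbit of the group, against a kernel centred at $\beta(t)$, and apply Tanaka's formula. If the kernel behaves like $|s|$ at the origin, its kink produces a space-time norm of $X$, while its zero cancels one power of the singularity in the dispersive estimate. The outcome is a Strichartz bound for the nonlinear solution that depends only on the mass (Proposition \ref{str}). Other kernels show that a concentrated wave stays coherent far beyond the perturbative time (Proposition \ref{coh}). Such a wave refocuses whenever $\beta$ returns to the right level, and this is the cause of ill-posedness.

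These devices are related to the It\^o--Tanaka trick of \cite{FGP}, to the perturbed test function method \cite{kushner}, and to the use of occupation densities in \cite{robert}. The functional $H$ below is an averaged Hamiltonian of the kind appearing in \cite{GT,FGH}. The passage from stability of smooth solutions to generic well-posedness is classical; see, e.g., \cite{lions} for the Euler equations.

\section{Preliminaries}

We write $|\cdot|_p$ for the norm of $L^p=L^p(\R^d;\mathbb C)$, $p'$ for the conjugate exponent, and $\|\cdot\|_1$ for the norm of $H^1$. All spaces are regarded as real, with the pairing $\langle u,v\rangle=\mathrm{Re}\int u\bar v\,d\xi$. The Dirac mass at $s$ is $\delta_s$, and $f\lesssim g$ means $f\le Cg$. We set
$$S(s)=e^{is\Delta},\qquad u_s=S(s)u,\qquad J_\eta=e^{\eta\Delta}\quad(\eta>0).$$
We shall use the following facts; see \cite[Chapter 2]{caz} for (S2), (S3), and \cite{KPV} for (S4).
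\begin{itemize}
\item[(S1)] $S(s)$ is a unitary group on each $H^j$ and commutes with $J_\eta$. The operator $J_\eta$ is a contraction on each $L^p$, and maps $L^m$, $1\le m\le2$, boundedly into each $H^j$.
\item[(S2)] If $1\le m\le2$ and $a=d(\frac1m-\frac12)$, then $|S(s)f|_{m'}\lesssim|s|^{-a}|f|_m$.
\item[(S3)] If $2<r<\infty$ and $e=d(\frac12-\frac1r)<1$, then $\int_\R|u_s|_r^{2/e}ds\lesssim|u|_2^{2/e}$.
\item[(S4)] If $\chi$ is the indicator function of a ball, then $\int_\R|\chi u_s|_2^2\,ds\le C_\chi|(-\Delta)^{-1/4}u|_2^2$.
\end{itemize}

For a functional $\Phi$ and a bounded kernel $k:\R\to\R$, we put $\Phi_k(u)=\int_\R k(s)\Phi(u_s)\,ds$. Our main kernel is $h(s)=\rho(1-e^{-|s|/\rho})$, with a parameter $\rho>0$. It satisfies
\begin{equation}\label{h}
0\le h\le\min(|s|,\rho),\qquad|h'|\le1,\qquad h''=2\delta_0-\rho^{-2}(\rho-h).
\end{equation}

For $d=1$ and $\sigma>2$, we introduce
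$$K(u)=|\nabla u|_2^2,\quad V(u)=\frac{|u|_{2\sigma+2}^{2\sigma+2}}{2\sigma+2},\quad Q(u)=|F(u)|_1,\quad W(u)=|u|_6^6,\quad H(u)=\int_\R V(u_s)\,ds.$$
\begin{itemize}
\item[(S5)] Let $u\in H^1(\R)$, $|u|_2\le M$ and $N=1+|\nabla u|_2$. With constants depending on $M$ and $\sigma$,
\begin{equation}\label{basic}
|u_s|_\infty^2\lesssim N,\qquad\int_\R W(u_s)\,ds\lesssim1,\qquad|u|_5^5\lesssim W(u)^{3/4},\qquad H(u)\lesssim N^{\sigma-2},
\end{equation}
\begin{equation}\label{sing}
\sup_{s_0\in\R}\int_\R|s-s_0|^{-1/2}|u_s|_5^5\,ds\lesssim N^{1/2}.
\end{equation}
Indeed, (\ref{basic}) follows from $|u|_\infty^2\le|u|_2|\nabla u|_2$, from (S3) with $r=6$, and from H\"older's inequality. In (\ref{sing}), use $|u_s|_5^5\lesssim N^{3/2}$ for $|s-s_0|\le N^{-2}$, and H\"older's inequality with exponents $4$ and $4/3$ elsewhere.
\end{itemize}

\begin{definition}\label{def}
Let $x\in L^2$, and let $\zeta$ be a bounded, a.s.\ positive stopping time. A local solution to (\ref{eq}) on $[0,\zeta]$ is a process $X$ such that:
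\begin{itemize}
\item[(i)] $X$ is adapted and has a.s.\ continuous paths in $L^2$;
\item[(ii)] $F(X)\in L^1(0,\zeta;L^m)$ a.s., for some $m\in[1,2]$;
\item[(iii)] a.s., for all $t\le\zeta$, we have in $H^{-d-4}$
$$X(t)=x+\int_0^t\Big(-\frac12\Delta^2X+i\lambda F(X)\Big)ds+\int_0^ti\Delta X\,d\beta.$$
\end{itemize}
It is called admissible if $|X(t)|_2\le|x|_2$ for all $t\le\zeta$, a.s. A global solution is a process which is a solution on $[0,T]$ for every $T>0$.
\end{definition}

Since $\{|X(t)|>1\}$ has measure at most $|X(t)|_2^2$, for $d=1$ and $\sigma>2$ condition (ii) just says that $\int_0^\zeta Q(X)\,dt<\infty$. In this case each $x\in H^1$ has a unique maximal solution with continuous paths in $H^1$ (see Section \ref{s3}). We call it the classical solution, and denote it by $X^x$ and its lifespan by $\tau^x$.

\begin{definition}\label{cons}
Let $d=1$ and $\mathcal G\subset L^2$. A family of local solutions $U^y$ on $[0,\zeta^y]$, with data $y\in\mathcal G$, is consistent if the following holds. Whenever $y_n\in\mathcal G$ converge in $L^2$ to some $x\in H^1$,
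$$\mathbf 1_{\{t<\zeta^{y_n}\wedge\tau^x\}}\,|U^{y_n}(t)-X^x(t)|_2\to0\quad\text{in probability, for every }t>0.$$
\end{definition}

Any solution map which extends the classical one and is continuous in probability in $L^2$ gives a consistent family. Our main result is the following.

\begin{theorem}\label{main}
Let $d=1$.
\begin{itemize}
\item[(i)] Let $2<\sigma\le5/2$. There is a dense $G_\delta$ set $\mathcal G\subset L^2$, containing $H^1$, such that (\ref{eq}) has a unique admissible global solution for every $x\in\mathcal G$. This solution conserves the $L^2$ norm. For every $T$, it depends continuously on $x\in\mathcal G$, in probability, in
$$\mathcal X_T=C([0,T];L^2)\cap L^6((0,T)\times\R).$$
\item[(ii)] Let $5/2<\sigma<4$. Every set $\mathcal G$ which carries a consistent family of local solutions is meagre in $L^2$.
\item[(iii)] Let $5/2<\sigma<4$. For $x$ outside a meagre subset of $L^2$, and for every $q>3\sigma-\frac32$, there is no admissible local solution which belongs a.s.\ to $L^q((0,\zeta)\times\R)$.
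\end{itemize}
\end{theorem}

\begin{remark}\rm
Part (iii) assumes no continuity with respect to the data. If $\sigma<7/2$, it applies to $q=2\sigma+2$. For $q\ge2\sigma+2$ admissibility is automatic: by (\ref{Y}) below, $|J_\eta X(t)|_2^2=|J_\eta x|_2^2+2\lambda\int_0^t\langle iF(X),J_{2\eta}X\rangle ds$, and the integral tends to $0$ with $\eta$.
\end{remark}

\section{The equivalent random equation}\label{s3}

All the proofs are carried out on $Y(t)=S(-\beta(t))X(t)$.

\begin{proposition}\label{equiv}
A process $X$ satisfying (i) and (ii) of Definition \ref{def} is a solution if and only if, a.s.,
\begin{equation}\label{Y}
Y(t)=x+i\lambda\int_0^tS(-\beta(s))F\big(S(\beta(s))Y(s)\big)\,ds\quad\text{in }H^{-d},\qquad t\le\zeta.
\end{equation}
\end{proposition}
\begin{proof}
For a Schwartz function $\psi$, we have $d(S(\beta)\psi)=i\Delta S(\beta)\psi\,d\beta-\frac12\Delta^2S(\beta)\psi\,dt$. Apply It\^o's product rule to $\langle Y,\psi\rangle=\langle X,S(\beta)\psi\rangle$. The stochastic integrals cancel because $i\Delta$ is skew-adjoint, and the covariation cancels the two terms containing $\Delta^2$. This gives (\ref{Y}). The converse follows from the product rule for $\langle Y,S(-\beta)\psi\rangle$.
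\end{proof}

If $d=1$ and $\sigma>2$, then $F$ is Lipschitz on bounded subsets of $H^1$, and (\ref{Y}) is pathwise an ordinary differential equation in $H^1$. This yields the classical solution $X^x$. It is adapted and conserves the $L^2$ norm, and $\|X^x(t)\|_1\to\infty$ as $t\uparrow\tau^x$ on $\{\tau^x<\infty\}$.

In the next lemma, $k$ is bounded and Lipschitz, and $k''$ is the sum of a bounded function and finitely many point masses.

\begin{lemma}\label{tanaka}
Let $\theta$ be a bounded stopping time, and let $g(t,s)$, $t\le\theta$, $s\in\R$, be adapted and jointly continuous. Suppose that $g(t,s)=g(0,s)+\int_0^t\dot g(t',s)dt'$, where a.s.\ $g(0,\cdot)\in L^1(\R)$ and $\dot g\in L^1((0,\theta)\times\R)$. Then, with $\beta=\beta(t)$,
\begin{align*}
d\int_\R k(s)g(t,s+\beta)\,ds={}&\Big(\int_\R k(s)\dot g(t,s+\beta)\,ds+\frac12\int_\R g(t,s+\beta)\,k''(ds)\Big)dt\\
&-\Big(\int_\R k'(s)g(t,s+\beta)\,ds\Big)d\beta.
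\end{align*}
If $\partial_sg$ exists and is jointly continuous, the formula also holds for $k=\sgn$, the last two terms being $-\partial_sg(t,\beta)\,dt-2g(t,\beta)\,d\beta$.
\end{lemma}
\begin{proof}
Put $G(t,b)=\int k(s-b)g(t,s)ds$. Since $g$ is continuous and $t\mapsto g(t,\cdot)$ is continuous in $L^1(\R)$, the field $G$ is $C^2$ in $b$, with jointly continuous derivatives
$$\partial_bG=-\int k'(s)g(t,s+b)\,ds,\qquad\partial_b^2G=\int g(t,s+b)\,k''(ds).$$
For $k=\sgn$ these are $-2g(t,b)$ and $-2\partial_sg(t,b)$. Moreover, $G$ is absolutely continuous in $t$, and $\partial_tG$ is continuous in $b$ and bounded by $|k|_\infty\int|\dot g(t,s)|ds$. The claim is thus It\^o's formula for $G(t,\beta(t))$.
\end{proof}

The following estimate holds in every dimension. Its main feature is that $a$ may be as large as $2$, endpoint excluded, although $|s|^{-a}$ is locally integrable only for $a<1$.

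\begin{proposition}\label{str}
Let $1\le m<2$ and $a=d(\frac1m-\frac12)<2$. Let $\Phi:L^2\to[0,\infty]$ be lower semicontinuous, and of class $C^1$ on some $H^j$. Assume that, for all $u\in H^j$ with $|u|_2\le M$,
\begin{equation}\label{AB}
\int_\R\Phi(u_s)\,ds\le A,\qquad|\Phi'(u)|_m\le B\,\Phi(u)^{1-a/2}.
\end{equation}
Let $\theta\le T$ be a stopping time, and let $U$ be an adapted continuous $L^2$-valued process with $|U|_2\le M$ and
$$S(-\beta(t))U(t)=U(0)+i\int_0^tS(-\beta(s))f(s)\,ds$$
on $[0,\theta]$, where $f$ is progressively measurable and $\E\int_0^\theta|f|_m\,dt<\infty$. Then, for every $\rho>0$,
\begin{equation}\label{strich}
\E\int_0^\theta\Phi(U)\,dt\le A\Big(\rho+\frac T\rho\Big)+C_{d,m}\,B\,(A\rho)^{1-a/2}\,\E\int_0^\theta|f|_m\,dt.
\end{equation}
\end{proposition}
\begin{proof}
By (S1) and Fatou's lemma, it suffices to bound $\Phi(u)$, where $u=J_\eta U(t)$. Take $g(t,s)=\Phi(S(s-\beta(t))J_\eta U(t))$. Then $g(t,s+\beta)=\Phi(u_s)$ and, by (S2),
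$$|\dot g(t,s+\beta)|=|\langle\Phi'(u_s),iS(s)J_\eta f\rangle|\lesssim B\,\Phi(u_s)^{1-a/2}\,|s|^{-a}\,|f|_m.$$
By (S1), the same bound holds with a constant $C_\eta$ in place of $|s|^{-a}$. Hence $\dot g$ is integrable, by H\"older's inequality, and Lemma \ref{tanaka} applies with $k=h$. In view of (\ref{h}), it gives
$$d\Phi_h(u)=\Big(\Phi(u)-\frac{\Phi_{\rho-h}(u)}{2\rho^2}+\int_\R h(s)\dot g(t,s+\beta)\,ds\Big)dt-\Phi_{h'}(u)\,d\beta.$$
Here $0\le\Phi_h,\Phi_{\rho-h}\le A\rho$ and $|\Phi_{h'}|\le A$. Furthermore,
$$\int_\R h(s)|s|^{-a}\Phi(u_s)^{1-a/2}ds\le A^{1-a/2}\Big(\int_\R\frac{\min(|s|,\rho)^{2/a}}{s^2}\,ds\Big)^{a/2}=C(A\rho)^{1-a/2},$$
where the last integral converges at $0$ because $a<2$. Integrating over $[0,\theta]$ and taking expectations, we get (\ref{strich}).
\end{proof}

For $d=1$, (\ref{basic}) shows that $\Phi=W$ satisfies (\ref{AB}) with $m=1$ and $a=1/2$. In particular, stopping when $\int_0^tQ(X)ds$ reaches a large value, we see that every admissible solution belongs a.s.\ to $L^6((0,\zeta)\times\R)$.

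\subsection{Proof of the existence and uniqueness result}

\textit{Proof of Theorem \ref{main}(i).} We shall approximate by classical solutions. In this subsection and the next one, $d=1$ and $\sigma>2$. We begin by correcting the kinetic energy so that its drift becomes quadratic in $\lambda$.

\begin{lemma}\label{energy}
Let $X$ be a classical solution with $|x|_2\le M$. On $[0,\tau^x)$,
\begin{equation}\label{en}
d\big(K(X)+2\lambda V_\sgn(X)\big)=2\lambda^2R(X)\,dt-4\lambda V(X)\,d\beta,
\end{equation}
where $|R(u)|\le C_{M,\sigma}(1+|\nabla u|_2)^{\sigma-3/2}Q(u)$. If $\sigma\le5/2$, then $\tau^x=\infty$ a.s.
\end{lemma}
\begin{proof}
Let $P(u)=\langle\nabla u,i\nabla F(u)\rangle$, which is continuous on $H^1$. As $K(X)=K(Y)$, equation (\ref{Y}) gives $dK(X)=2\lambda P(X)dt$. We also have $\frac d{ds}V(u_s)=P(u_s)$, first for $u\in H^3$ and then for $u\in H^1$ by density.

Take $g(t,s)=V(S(s)Y(t))$. With $u=X(t)$,
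\begin{equation}\label{gdot}
\dot g(t,s+\beta)=\lambda\langle F(u_s),iS(s)F(u)\rangle,\qquad|\dot g(t,s+\beta)|\lesssim|\lambda|\,|s|^{-1/2}Q(u_s)Q(u).
\end{equation}
Let $N=1+|\nabla u|_2$. Since $Q(u_s)\lesssim N^{\sigma-2}|u_s|_5^5$, (\ref{sing}) gives $\int|\dot g|ds\lesssim|\lambda|N^{\sigma-3/2}Q(u)$. By Lemma \ref{tanaka},
$$dV_\sgn(X)=\big(\lambda R(X)-P(X)\big)dt-2V(X)\,d\beta,\qquad R(u)=\int_\R\sgn(s)\langle F(u_s),iS(s)F(u)\rangle ds.$$
This proves (\ref{en}) and the bound on $R$.

Now let $\sigma\le5/2$, so that $Q\le M^2+W$. Put $\theta_n=T\wedge\inf\{t:\|X(t)\|_1\ge n\}$. Apply (\ref{strich}) with $\Phi=W$ and $f=\lambda F(X)$, and choose $\rho$ so small that the term in $W$ on the right is absorbed. We get $\E\int_0^{\theta_n}Q(X)dt\le C$, uniformly in $n$. Since $|V_\sgn|\le H\lesssim N^{1/2}$, for a suitable $C_0$ the functional $\mathcal E=C_0+K+2\lambda V_\sgn$ is at least $1$ and comparable with $N^2$. By (\ref{en}) and the concavity of the logarithm,
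$$\E\log\mathcal E(X(\theta_n))\le\log\mathcal E(x)+C\,\E\int_0^{\theta_n}Q(X)\,dt\le C.$$
Hence $\PP[\theta_n<T]\to0$.
\end{proof}

The next lemma compares an admissible solution with a classical one. Its second case will serve for part (iii).

\begin{lemma}\label{stab}
Let $X=X^x$ be a classical solution, and let $X_n$ be admissible solutions on $[0,\zeta_n]$ with data $x_n\to x$ in $L^2$. Let $\theta_n\le\zeta_n\wedge T$ be stopping times such that $\theta_n<\tau^x$ and $\|X\|_1\le L$ on $[0,\theta_n]$. Assume that either $\sigma\le5/2$, or $\sigma>5/2$ and $\int_0^{\theta_n}|X_n|_q^q\,dt\le L$ for some fixed $q\in(3\sigma-\frac32,\infty)$. Then
$$\sup_{t\le\theta_n}|X_n-X|_2+\int_0^{\theta_n}W(X_n-X)\,dt\to0\quad\text{in probability.}$$
\end{lemma}
\begin{proof}
Constants may depend on $L,T,q,\sigma,\lambda$. Put $w=X_n-X$. By (\ref{Y}), $Y$ is $C^1$ in $H^1$ and $Y_n$ is absolutely continuous in $H^{-1}$. Therefore
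$$\frac d{dt}\langle X_n,X\rangle=\frac d{dt}\langle Y_n,Y\rangle=\lambda\int_\R\big(|X_n|^{2\sigma}-|X|^{2\sigma}\big)\,\mathrm{Re}(iw\bar X)\,d\xi.$$
Since $X_n$ is admissible and $X$ is bounded, it follows that
\begin{equation}\label{rel}
|w(t)|_2^2\le|x_n-x|_2^2+C\int_0^t\big(|w|_2^2+Q(w)\big)ds,\qquad t\le\theta_n.
\end{equation}

Fix $\eta\in(0,1)$, take $n$ with $|x_n-x|_2<\eta$, and let $\theta=\theta_n\wedge\inf\{t:|w(t)|_2\ge\eta\}$. Set
$$I=\E\int_0^\theta Q(w)\,dt,\qquad\mathcal W=\eta^{-6}\,\E\int_0^\theta W(w)\,dt.$$
We may suppose that $I<\infty$: otherwise we first stop when $\int_0^tQ(w)ds$ reaches a given level, and remove this stopping from (\ref{IW}) by monotone convergence. As $|F(X_n)-F(X)|_1\lesssim|w|_2+Q(w)$, Proposition \ref{str}, with $U=w/\eta$, $\Phi=W$ and $M=\rho=1$, gives
\begin{equation}\label{W1}
\mathcal W\lesssim1+I/\eta.
\end{equation}
Next, for some $\mu>0$,
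\begin{equation}\label{W2}
I\lesssim\eta^{2+\mu}(1+\mathcal W).
\end{equation}
If $\sigma\le5/2$, this follows from $Q(w/\eta)\le1+W(w/\eta)$, with $\mu=2\sigma-1$. If $\sigma>5/2$, then $6<2\sigma+1<q$, and interpolation between $L^6$ and $L^q$ gives
$$I\lesssim(\eta^6\mathcal W)^\vartheta,\qquad\vartheta=\frac{q-2\sigma-1}{q-6}<1.$$
The condition $q>3\sigma-\frac32$ means that $\vartheta>1/3$, so (\ref{W2}) holds with $\mu=6\vartheta-2$.

For small $\eta$, (\ref{W1}) and (\ref{W2}) yield
\begin{equation}\label{IW}
\mathcal W\lesssim1,\qquad I\lesssim\eta^{2+\mu}.
\end{equation}
By (\ref{rel}), Gronwall's lemma and Chebyshev's inequality, $\PP[\theta<\theta_n]\lesssim\eta^{-2}|x_n-x|_2^2+\eta^\mu$. On $[0,\theta]$ we have $|w|_2\le\eta$, and $\E\int_0^\theta W(w)dt\lesssim\eta^6$. We conclude by letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

\noindent\textbf{Continuation of the proof of Theorem \ref{main}(i).} The adapted processes with paths in every $\mathcal X_T$ form a complete metric space for
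$$\mathrm{dist}(X,X')=\sum_{T\ge1}2^{-T}\,\E\min(1,\|X-X'\|_{\mathcal X_T}).$$
Let $x\in H^1$ and $n\ge1$. By Lemma \ref{energy}, $X^x$ is global. Apply Lemma \ref{stab} up to the time at which $\|X^x\|_1$ reaches $L$, and let $L\to\infty$. We find an open $L^2$-ball $\mathcal B(x,n)$, centred at $x$, such that every admissible global solution with datum in $\mathcal B(x,n)$ is at distance less than $1/n$ from $X^x$. The set
$$\mathcal G=\bigcap_{n\ge1}\ \bigcup_{x\in H^1}\mathcal B(x,n)$$
is a $G_\delta$ containing $H^1$, and hence it is dense.

Let $y\in\mathcal G$. For each $n$, it has a neighbourhood such that any two admissible global solutions starting there are at distance at most $2/n$. This proves uniqueness at $y$ and continuous dependence. It also shows that $X^{x_j}$ is a Cauchy sequence whenever $x_j\in H^1$ tend to $y$. Since $2\le2\sigma+1\le6$, the map $F$ is continuous from $\mathcal X_T$ to $L^1((0,T)\times\R)$. So the limit satisfies (\ref{Y}), and it conserves the $L^2$ norm. \qed

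\subsection{Persistence of concentration and non-existence}

We now fix $\varphi\in H^1\setminus\{0\}$, and denote by $Z$ the classical solution with datum $\varphi$ and with a small coupling constant $\ep$ in place of $\lambda$. The nonlinearity becomes significant when $\int Q(Z)dt$ reaches the order $|\ep|^{-1}$. We show that this integral keeps growing well beyond that size, almost like the Brownian local time.

\begin{proposition}\label{coh}
Let $\sigma\ge5/2$ and $1\le\gamma<\gamma_1\le3/2$. There are stopping times $\theta\le|\ep|^{-2\gamma_1}$, smaller than the lifespan of $Z$, such that
$$\lim_{\ep\to0}\PP\Big[\int_0^\theta Q(Z)\,dt=|\ep|^{-\gamma}\Big]=1.$$
\end{proposition}
\begin{proof}
Let $0<|\ep|<1$, and put
$$\ell=|\ep|^{-1},\qquad\Lambda=|\ep|^{-\gamma},\qquad\rho=|\ep|^{-\gamma_1}.$$
Let $\theta$ be the first time at which one of the following holds:
$$\text{(a) }\int_0^tQ(Z)\,ds=\Lambda,\quad\text{(b) }K(Z)=K(\varphi)+1,\quad\text{(c) }H(Z)=\tfrac12H(\varphi),\quad\text{(d) }t=\rho^2.$$
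We prove that (b), (c) and (d) hold at time $\theta$ with probability tending to zero. Constants depend only on $\varphi$ and $\sigma$. For $t\le\theta$ we write $u=Z(t)$ and $Y=S(-\beta)Z$. Since $\|u\|_1\lesssim1$ and $2\sigma\ge5$, we have
$$V(u_s)\lesssim Q(u_s)\lesssim W(u_s)\lesssim1,\qquad Q(u_s)\lesssim|u_s|_{2\sigma}^{2\sigma}\lesssim|u_s|_5^5.$$
Hence, by (S5),
\begin{equation}\label{unif}
\int_\R Q(u_s)\,ds+\sup_{s_0}\int_\R|s-s_0|^{-1/2}\big(Q(u_s)+|u_s|_{2\sigma}^{2\sigma}\big)ds\lesssim1.
\end{equation}

\textit{Step 1: the kinetic energy.} We have $|V_\sgn(u)|\lesssim1$ and $|R(u)|+V(u)^2\lesssim Q(u)$. By (\ref{en}),
$$\E|K(Z(\theta))-K(\varphi)|\lesssim|\ep|+\ep^2\Lambda+|\ep|\Lambda^{1/2}\to0.$$
This settles (b).

\textit{Step 2: a shifted bound.} We claim that
\begin{equation}\label{shift}
\E\int_0^\theta Q(S(s_0)Z)\,dt\lesssim\Lambda\qquad\text{for }|s_0|\le\ell.
\end{equation}
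Apply Lemma \ref{tanaka} to $g(t,s)=Q(S(s)Y(t))$ and $k(s)=|s-s_0|-|s|$. Then $|k|\le\ell$, $|k'|\le2$ and $\frac12k''=\delta_{s_0}-\delta_0$. By (S2),
$$|\dot g(t,s+\beta)|\lesssim|\ep|\,|s|^{-1/2}|u_s|_{2\sigma}^{2\sigma}\,Q(u).$$
Using (\ref{unif}) and taking expectations, we bound the left side of (\ref{shift}) by $\Lambda+C\ell+C\ell|\ep|\Lambda\lesssim\Lambda$.

\textit{Step 3: the averaged Hamiltonian.} Define
$$\Theta(r,s;u)=\langle F(u_r),iS(r-s)F(u_s)\rangle,$$
and omit $u$ from the notation when $u=Z(t)$. This form is antisymmetric in $(r,s)$, and
\begin{equation}\label{Th}
|\Theta(r,s)|\lesssim|r-s|^{-1/2}Q(u_r)Q(u_s).
\end{equation}
Since $H(Z)=H(Y)$, (\ref{gdot}) gives
\begin{equation}\label{dH}
\frac d{dt}H(Z)=\ep\int_{|r|>\ell}\Theta(r,0)\,dr+\ep\int_0^\ell\big(\Theta(r,0)-\Theta(0,-r)\big)dr.
\end{equation}
By (\ref{Th}) and (\ref{unif}), the first integral is $O(\ell^{-1/2}Q(u))$.

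For the second one, fix $r\in(0,\ell)$ and take
$$g_r(t,s)=\Theta(s+r,s;Y(t)),\qquad k_r(s)=|s|-|s+r|.$$
Then $g_r(t,s+\beta)=\Theta(s+r,s)$, and
$$|k_r|\le r,\qquad k_r'=-2\cdot\mathbf 1_{(-r,0)},\qquad\tfrac12k_r''=\delta_0-\delta_{-r}.$$
Put $s'=s+r$. The time derivative of the first factor of $g_r$ contributes
$$\big\langle F'(u_{s'})[i\ep S(s')F(u)],\,iS(r)F(u_s)\big\rangle,$$
and the second factor is symmetric. Estimating $F'$ in $L^1$ and the other two functions in $L^\infty$ by (S2), we obtain
\begin{equation}\label{gr}
|\dot g_r(t,s+\beta)|\lesssim|\ep|\,Q(u)\,r^{-1/2}\Big(\frac{|u_{s'}|_{2\sigma}^{2\sigma}}{|s'|^{1/2}}\,Q(u_s)+\frac{|u_s|_{2\sigma}^{2\sigma}}{|s|^{1/2}}\,Q(u_{s'})\Big).
\end{equation}
So Lemma \ref{tanaka} applies. We integrate the resulting identity over $r\in(0,\ell)$; the stochastic Fubini theorem may be used because the integrands of the stochastic integrals are bounded. We arrive at
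\begin{equation}\label{Psi}
\Big(\int_0^\ell\big(\Theta(r,0)-\Theta(0,-r)\big)dr\Big)dt=d\Psi-\Gamma\,dt-D\,d\beta,
\end{equation}
where
\begin{gather*}
\Psi=\int_0^\ell\!\!\int_\R k_r(s)\Theta(s+r,s)\,ds\,dr,\qquad
\Gamma=\int_0^\ell\!\!\int_\R k_r(s)\dot g_r(t,s+\beta)\,ds\,dr,\\
D=2\int_0^\ell\!\!\int_{-r}^0\Theta(s+r,s)\,ds\,dr.
\end{gather*}
Pass to the variables $(s,s')$. Since $|k_r|r^{-1/2}\le\ell^{1/2}$, the bounds (\ref{unif}), (\ref{Th}) and (\ref{gr}) give
$$|\Psi|\lesssim\ell^{1/2},\qquad|\Gamma|\lesssim|\ep|\ell^{1/2}Q(u),$$
$$|D|\lesssim\int_{-\ell}^0Q(u_s)\int_0^\infty\frac{Q(u_{s'})}{(s'-s)^{1/2}}\,ds'\,ds\lesssim\int_{-\ell}^0\min(1,|s|^{-1/2})\,Q(u_s)\,ds.$$
In particular $|D|\lesssim1$, and so $\E\int_0^\theta D^2dt\lesssim\ell^{1/2}\Lambda$ by (\ref{shift}). Inserting these estimates in (\ref{dH}) and (\ref{Psi}), we find
\begin{align*}
\E|H(Z(\theta))-H(\varphi)|&\lesssim|\ep|\big(\ell^{-1/2}\Lambda+\ell^{1/2}+|\ep|\ell^{1/2}\Lambda+\ell^{1/4}\Lambda^{1/2}\big)\\
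&\lesssim|\ep|^{3/2-\gamma}+|\ep|^{1/2}+|\ep|^{(3/2-\gamma)/2}.
\end{align*}
This tends to zero. As $H(\varphi)>0$, (c) is settled.

\textit{Step 4: refocusing.} Apply Lemma \ref{tanaka} to $g(t,s)=V(S(s)Y(t))$ and to the kernel $h$ with parameter $\rho$. We have $h(s)|s|^{-1/2}\le\rho^{1/2}$ and $|\ep|\rho^{1/2}\le1$. So, by (\ref{gdot}) and (\ref{unif}), the term containing $\dot g$ is $O(Q(u))$, and so is $V(u)$. Using (\ref{h}) and $V_{\rho-h}=\rho H-V_h$, we get
$$d\big(e^{-t/(2\rho^2)}V_h(Z)\big)=e^{-t/(2\rho^2)}\Big[\Big(O(Q(Z))-\frac{H(Z)}{2\rho}\Big)dt-V_{h'}(Z)\,d\beta\Big].$$
On $[0,\theta]$ we have $V_h\ge0$, $|V_{h'}|\lesssim1$, $H(Z)\ge\frac12H(\varphi)$ and $t\le\rho^2$. Taking expectations and dividing by $\rho$,
$$\PP[\theta=\rho^2]\le\frac{\E\theta}{\rho^2}\lesssim\frac\Lambda\rho+\int_\R\big(1-e^{-|s|/\rho}\big)V(\varphi_s)\,ds.$$
The first term tends to zero because $\gamma<\gamma_1$, and the second by dominated convergence. This settles (d).
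\end{proof}

We return to a fixed $\lambda$. The two endpoints $5/2$ and $4$ appear in the following scaling argument.

\begin{lemma}\label{bumps}
Let $5/2<\sigma<4$. There are $z_N\in H^1$, numbers $t_N$, and stopping times $\theta_N\le t_N$ with $\theta_N<\tau^{z_N}$, such that, as $N\to\infty$,
$$|z_N|_2\to0,\qquad t_N\to0,\qquad\int_0^{\theta_N}Q(X^{z_N})\,dt\to\infty\quad\text{in probability.}$$
\end{lemma}
\begin{proof}
The number $\frac{2\sigma+4}{2\sigma+1}=4-\frac{6\sigma}{2\sigma+1}$ exceeds $4-\sigma$ because $\sigma>5/2$, and exceeds $4/3$ because $\sigma<4$. Choose $c$ with
$$\max\Big(4-\sigma,\frac43\Big)<c<\frac{2\sigma+4}{2\sigma+1}.$$
Then $1<2/c<3/2$ and $(4-c)\frac{2\sigma+1}{2\sigma}>3$. We can therefore fix $1\le\gamma<\gamma_1<2/c$ such that
\begin{equation}\label{expo}
(4-c)\,\frac{2\sigma+1}{2\sigma}-5+c\gamma>0.
\end{equation}
Define $\alpha>0$ by $|\lambda|\alpha^{2\sigma}=N^{4-c}$, and set $z_N(\xi)=\alpha\varphi(N\xi)$. Then $|z_N|_2=\alpha N^{-1/2}|\varphi|_2\to0$, since $c>4-\sigma$. Moreover,
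$$X^{z_N}(t,\xi)=\alpha Z(N^4t,N\xi),$$
where $Z$ is driven by the Brownian motion $N^2\beta(N^{-4}\,\cdot)$ and has coupling constant $\ep=\lambda\alpha^{2\sigma}N^{-4}=\pm N^{-c}$. With $\theta$ from Proposition \ref{coh}, put $\theta_N=N^{-4}\theta$. Then $\theta_N\le t_N:=N^{2c\gamma_1-4}\to0$. With probability tending to one,
$$\int_0^{\theta_N}Q(X^{z_N})\,dt=\alpha^{2\sigma+1}N^{-5}\int_0^\theta Q(Z)\,dt=\alpha^{2\sigma+1}N^{-5+c\gamma},$$
and this tends to infinity by (\ref{expo}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(ii) and (iii).} For (ii), let $E_j$ be the set of $y\in\mathcal G$ such that the event
$$\Big\{\zeta^y\ge\frac1j,\ \int_0^{1/j}Q(U^y)\,dt\le j\Big\}$$
has probability at least $1/2$. For (iii), put $q_j=3\sigma-\frac32+\frac1j$, and let $E_j$ be the set of $y\in L^2$ having an admissible local solution $U^y$ on $[0,\zeta^y]$ such that the event
$$\Big\{\zeta^y\ge\frac1j,\ \int_0^{1/j}\big(Q(U^y)+|U^y|_{q_j}^{q_j}\big)dt\le j\Big\}$$
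has probability at least $1/2$. In either case call this event $\Omega^y$. The set to be proved meagre is contained in $\bigcup_jE_j$; for (iii), note that $|z|^{q_j}\le|z|^2+|z|^q$ when $q_j\le q<\infty$. So it suffices to show that each $E_j$ is nowhere dense. Suppose, on the contrary, that its closure contains an open ball $\mathcal B$.

We first claim that
\begin{equation}\label{bound}
\PP\Big[\int_0^{\tau^x\wedge(1/j)}Q(X^x)\,dt\le j\Big]\ge\frac12\qquad\text{for all }x\in\mathcal B\cap H^1.
\end{equation}
Take $y_n\in E_j$ with $y_n\to x$. For every $t<1/j$,
\begin{equation}\label{conv}
\mathbf 1_{\Omega^{y_n}\cap\{t<\tau^x\}}\,|U^{y_n}(t)-X^x(t)|_2\to0\quad\text{in probability.}
\end{equation}
In case (ii), this follows from consistency. In case (iii), apply Lemma \ref{stab}, taking for $\theta_n$ the minimum of $\zeta^{y_n}$, $1/j$, the first time at which $\|X^x\|_1=L$, and the first time at which $\int_0^t|U^{y_n}|_{q_j}^{q_j}ds=L$. Letting $L\to\infty$ gives (\ref{conv}). Along a subsequence, (\ref{conv}) holds almost everywhere on $\Omega\times(0,1/j)$. The upper limit of the events $\Omega^{y_n}$ along this subsequence has probability at least $1/2$. On it, Fatou's lemma and the lower semicontinuity of $Q$ on $L^2$ give $\int_0^{\tau^x\wedge(1/j)}Q(X^x)dt\le j$ a.s. This proves (\ref{bound}).

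Now fix $x\in\mathcal B\cap H^1$. By Lemma \ref{bumps}, we may fix $N$ so large that $x_n=x+z_N(\cdot-n)$ lies in $\mathcal B$ for all $n$, and that
$$\Omega_0=\Big\{\theta_N<\tau^x\wedge\frac1j,\ \int_0^{\theta_N}Q(X^{z_N})\,dt>j\Big\}$$
has probability at least $3/4$. Fix a sample point in $\Omega_0$, and put $Z_n(t)=X^{z_N}(t,\cdot-n)$. For each $t\le\theta_N$,
$$\|F(X^x+Z_n)-F(X^x)-F(Z_n)\|_1\to0\qquad\text{as }n\to\infty,$$
with a bound uniform in $t$ and $n$. Indeed, this is clear for compactly supported functions, and $F$ is Lipschitz on bounded subsets of $H^1$. By (\ref{Y}) and Gronwall's lemma, $\tau^{x_n}>\theta_N$ for large $n$, and $X^{x_n}-X^x-Z_n\to0$ in $C([0,\theta_N];H^1)$. Consequently,
$$\lim_{n\to\infty}\int_0^{\theta_N}Q(X^{x_n})\,dt=\int_0^{\theta_N}\big(Q(X^x)+Q(X^{z_N})\big)dt>j\qquad\text{on }\Omega_0.$$
For large $n$, this contradicts (\ref{bound}) applied to $x_n$. \qed

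\subsection{Existence for all initial data and higher dimensions}

Finally, we show that Proposition \ref{str} gives existence without any exceptional set of data. By a global martingale solution we mean a global solution on some stochastic basis, where the continuity in Definition \ref{def}(i) is understood in the weak topology of $L^2$. The proof of Proposition \ref{equiv} applies to such processes as well. Set
$$\sigma_d=\frac12+\frac2d\quad(d\le3),\qquad\sigma_d=\frac4d\quad(4\le d\le8),\qquad\sigma_d=\frac3{d-2}\quad(d\ge9).$$

\begin{theorem}\label{weak}
Let $d\ge1$ and $2/d<\sigma<\sigma_d$. For every $x\in L^2(\R^d)$, equation (\ref{eq}) has an admissible global martingale solution.
\end{theorem}
\begin{proof}
\textit{Step 1: exponents.} We choose $0<a<\min(2,\frac d2)$ and $2<r<\infty$, with $e=d(\frac12-\frac1r)<1$, such that
\begin{equation}\label{choice}
e\le a\le re,\qquad0<d\sigma-a<2,\qquad d\sigma-a\le(2\sigma+1)e.
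\end{equation}
For $d\le2$, take $e=a$ close to $d/2$. For $d\ge3$, take $a$ close to $\min(2,\frac d2)$ and $e$ close to $1$, so that $re$ is close to $\frac{2d}{d-2}>2$. In both cases the last two conditions follow from $2/d<\sigma<\sigma_d$.

Define $m\in(1,2)$ by $a=d(\frac1m-\frac12)$, and put $\Phi(u)=|u|_r^{2/e}$ and $M=|x|_2$. For $\nu\ge1$, let $\kappa=\frac d2(\nu-1)-a$. The condition $0\le\kappa\le\nu e$ means that $2\le\nu m\le r$. When it holds, H\"older's inequality gives $\big||u|^\nu\big|_m\lesssim\Phi(u)^{\kappa/2}$ for $|u|_2\le M$. By (\ref{choice}), we may take $\nu=2\sigma+1$, for which $\kappa=d\sigma-a$, and $\nu=r-1$, for which $\kappa=re-a$. Thus
\begin{equation}\label{FW}
|F(u)|_m\lesssim\Phi(u)^{(d\sigma-a)/2},\qquad|\Phi'(u)|_m=\frac2e\,\Phi(u)^{1-re/2}\,\big||u|^{r-1}\big|_m\lesssim\Phi(u)^{1-a/2}.
\end{equation}
Together with (S3), this shows that $\Phi$ satisfies (\ref{AB}).

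\textit{Step 2: approximation.} Let $F_n(z)=\min(|z|,n)^{2\sigma}z$, which is Lipschitz on $L^2$. Equation (\ref{Y}) with $F_n$ in place of $F$ has a global adapted solution $Y_n$, and $X_n=S(\beta)Y_n$ satisfies $|X_n|_2=M$. Since $1\le2/m\le2\sigma+1$, we have $|F_n(z)|\le C_n|z|^{2/m}$, so that $|F_n(X_n)|_m$ is bounded for each $n$. By Proposition \ref{str} and (\ref{FW}), $\E\int_0^T\Phi(X_n)dt$ is finite and at most $C_T+C\,\E\int_0^T\Phi(X_n)^{(d\sigma-a)/2}dt$. As $p:=2/(d\sigma-a)>1$, Young's inequality gives
\begin{equation}\label{ap}
\sup_n\E\int_0^T\big(\Phi(X_n)+|F_n(X_n)|_m^p\big)dt<\infty.
\end{equation}

\textit{Step 3: high frequencies.} Let $\chi$ be the indicator function of a ball, let $l=\max(2,2/a)$, and put $\tilde\Phi(u)=|\chi(u-J_\eta u)|_2^l$. For $|u|_2\le M$ we have $\tilde\Phi(u)\le M^l$. The operator $I-J_\eta$ has norm at most $2$ on $L^m$, and $\chi$ maps $L^2$ into $L^m$. Hence, uniformly in $\eta$,
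$$|\tilde\Phi'(u)|_m\lesssim\tilde\Phi(u)^{1-1/l}\lesssim\tilde\Phi(u)^{1-a/2}.$$
By Plancherel's theorem, $|(-\Delta)^{-1/4}(u-J_\eta u)|_2\lesssim\eta^{1/4}|u|_2$. So (S4) gives $\int\tilde\Phi(u_s)ds\lesssim\eta^{1/2}$. Proposition \ref{str} with $\rho=1$, and (\ref{ap}), now imply
\begin{equation}\label{hf}
\lim_{\eta\to0}\ \sup_n\E\int_0^T|\chi(X_n-J_\eta X_n)|_2^2\,dt=0.
\end{equation}

\textit{Step 4: passage to the limit.} Let $\mathbb B$ be the closed ball of radius $M$ in $L^2$, with the weak topology, which is compact and metrizable. By (\ref{ap}), the derivatives $\partial_tY_n$ are bounded in $L^p(\Omega\times(0,T);H^{-d})$. By the Arzel\`a--Ascoli theorem, the laws of $(\beta,Y_n)$ are tight in $C([0,\infty);\R\times\mathbb B)$. By Skorokhod's theorem, along a subsequence there are copies $(\beta_n,Y_n)$ on another probability space which converge a.s.\ to some $(\beta,Y)$. The increments of $\beta_n$ after a time $t$ are independent of $(\beta_n,Y_n)$ up to time $t$, and this property passes to the limit. So $\beta$ is a Brownian motion for the augmented filtration of $(\beta,Y)$.

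Put $X_n=S(\beta_n)Y_n$ and $X=S(\beta)Y$. Almost surely, $X_n(t)\to X(t)$ weakly in $L^2$ for every $t$. Hence $J_\eta X_n\to J_\eta X$ pointwise and boundedly. In view of (\ref{hf}), $\chi X_n\to\chi X$ in $L^2(\Omega\times(0,T)\times\R^d)$ for every $\chi$ and $T$. Along a further subsequence, $F_n(X_n)\to F(X)$ almost everywhere, and therefore, by (\ref{ap}), weakly in the reflexive space $L^p(\Omega\times(0,T);L^m)$. For a Schwartz function $\psi$, the functions $S(\beta_n)\psi$ converge strongly to $S(\beta)\psi$ in the dual of this space. We multiply the identity
$$\langle Y_n(t)-x,\psi\rangle=\lambda\int_0^t\langle iF_n(X_n),S(\beta_n)\psi\rangle\,ds$$
by a bounded random variable, take expectations and let $n\to\infty$. This shows that $Y$ satisfies (\ref{Y}). Since $Y$ takes values in $\mathbb B$, the process $X$ is an admissible global martingale solution.
\end{proof}

\end{document}
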